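# A short proof of the Jordan decomposition for row contractions annihilated by interpolating vanishing ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre and Timko proved that an absolutely continuous commuting row contraction annihilated by a higher order vanishing ideal of an interpolating sequence is similar to a direct sum of translated nilpotent tuples. They also identified the annihilators of the summands. We give a short, elementary proof of the full theorem. We write down an intertwiner $X$ and an operator $Y$ in the opposite direction such that both $XY$ and $YX$ are the identity plus a nilpotent. The proof uses no spectral theory and constructs no idempotents. It also gives an explicit bound for the similarity.

## 1. The theorem

Let $\mathcal M$ be the multiplier algebra of the Drury–Arveson space $H^2_d$ on the unit ball $\mathbb B_d\subset\mathbb C^d$, with coordinate functions $x_1,\dots,x_d$. We use only the following standard facts about it (see [H], or the background in [CT, §2]).

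- $\mathcal M$ consists of holomorphic functions and, via $f\mapsto M_f$, is a weak-$*$ closed subalgebra of $B(H^2_d)$.
- The polynomials are weak-$*$ dense in $\mathcal M$.
- The functionals $f\mapsto\partial^\alpha f(z)$, for $z\in\mathbb B_d$, are weak-$*$ continuous.

A commuting tuple $T=(T_1,\dots,T_d)$ on a Hilbert space $H$ is a *row contraction* if $\sum_j T_jT_j^*\le I$. It is *absolutely continuous* (AC) if its polynomial calculus extends to a weak-$*$ continuous homomorphism $f\mapsto f(T)$ on $\mathcal M$. This calculus is contractive, by the Drury–Arveson form of von Neumann's inequality. Its kernel is denoted by $\operatorname{Ann}(T)$. The basic example is $M_x=(M_{x_1},\dots,M_{x_d})$, for which $f(M_x)=M_f$.

A countable set $\Lambda\subset\mathbb B_d$ is an *interpolating sequence* if every $a\in\ell^\infty(\Lambda)$ is the restriction of a multiplier. By the open mapping theorem, there is then a constant $C$ such that the multiplier can always be chosen of norm at most $C\|a\|_\infty$. We fix such a $C$. For an integer $\kappa\ge0$, put
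$$
\mathfrak v_\kappa(\Lambda)=\{f\in\mathcal M:\ \partial^\alpha f(z)=0\text{ for all }z\in\Lambda,\ |\alpha|\le\kappa\}.
$$

For an ideal $J\subset\mathcal M$, let $Z(J)$ be its common zero set in $\mathbb B_d$. Let $J_z$ be the ideal generated by $J$ in the ring of germs of holomorphic functions at $z$. Let $\mathfrak p(J,z)$ be the ideal of polynomials whose germs at $z$ lie in $J_z$.

**Theorem** (Clouâtre–Timko [CT, Theorems 1.1 and 4.6]). *Let $T$ be an AC commuting row contraction on $H$, and let $J=\operatorname{Ann}(T)$. Suppose that $\mathfrak v_\kappa(\Lambda)\subset J$ for an interpolating sequence $\Lambda$ and an integer $\kappa\ge 0$. Then $Z(J)\subset\Lambda$, and for each $z\in Z(J)$ there is a commuting nilpotent $d$-tuple $N^{(z)}$ on a nonzero Hilbert space such that:*

1. *$zI+N^{(z)}$ is an AC commuting row contraction.*
2. *The polynomials annihilating $zI+N^{(z)}$ are exactly those in $\mathfrak p(J,z)$, and they generate $\operatorname{Ann}(zI+N^{(z)})$.*
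3. *$T$ is similar to $\bigoplus_{z\in Z(J)}\big(zI+N^{(z)}\big)$.*

As in [CT, Lemma 4.5(iii)], "generate" means that the annihilator is the weak-$*$ closure of $\mathfrak p(J,z)$. Section 4.2 shows that the purely algebraic reading holds too.

## 2. Previous work and what is new

For $d=1$ and $\kappa=0$, the decomposition is in Clouâtre [C1, Theorem 4.4]. Related one-variable results with multiplicities are in [C1, C2]. These rely on Blaschke products.

In several variables, the only proof I know is the original one in [CT]. It constructs multipliers that agree to order $\kappa$ with the indicator functions of subsets of $\Lambda$. These give a bounded Boolean algebra of idempotents, which is made self-adjoint by a similarity theorem. The ranges of the idempotents are then shown to span $H$ and are identified with spectral subspaces.

That argument passes through eleven auxiliary results proved in [CT], namely 2.4, 2.6, 2.10, 3.1–3.3 and 4.1–4.5. It also quotes:

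- the Taylor functional calculus, with its spectral mapping and idempotent theorems;
- the local analytic Nullstellensatz and the Noetherian property of the ring of germs;
- the characterization of interpolating sequences in [AHMR];
- the solution of Gleason's problem in $\mathcal M$ [GRS];
- the similarity theorem for bounded Boolean algebras of idempotents.

The later paper [CT2] develops the spectral side of this theory further.

**What is new** is the proof in Section 3, which uses none of these results. The idea is that exact idempotents are unnecessary. We prescribe only the *values* of some multipliers on $\Lambda$ and take powers of them. The errors caused by the uncontrolled derivatives are nilpotent, so they cannot destroy invertibility. This one observation replaces the construction of the idempotents, their orthogonalization, and the proof that their ranges span. The similarity is given by a formula, which leads to the bound in Section 4.1.

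**Credit.** The Lemma below is an operator version of the averaging argument of Drury [D] and Varopoulos [V] for constructing P. Beurling functions. See [ACC, Lemma 3.6] for the scalar argument, and [A, §6] for its use in multiplier algebras. Rows and columns of this kind are also obtained from the complete Pick property in [AM, Chapter 9]. We prove the Lemma in full. The elementary devices of taking powers to force vanishing, inverting a nonvanishing germ, and truncating Taylor series also occur in [CT].

## 3. The proof

**Lemma.** *There are $f_z\in\mathcal M$, $z\in\Lambda$, with $\|f_z\|\le C$ and $f_z(w)=\delta_{zw}$ for $z,w\in\Lambda$, such that for every AC commuting row contraction $R$ and every vector $h$,*
$$
\sum_{z\in\Lambda}\|f_z(R)h\|^2\le C^2\|h\|^2,\qquad \sum_{z\in\Lambda}\|f_z(R)^*h\|^2\le C^2\|h\|^2. \tag{1}
$$

*Proof.* Let $F\subset\Lambda$ be finite. For each $\varepsilon\in\{\pm1\}^F$, choose $u_\varepsilon\in\mathcal M$ with $u_\varepsilon|_F=\varepsilon$ and $\|u_\varepsilon\|\le C$. Write $\mathbb E$ for the average over $\varepsilon$. Put $f_z^F=\mathbb E(\varepsilon_zu_\varepsilon)$ for $z\in F$, and $f_z^F=0$ for $z\notin F$.

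Then $\|f^F_z\|\le C$, and $f_z^F(w)=\mathbb E(\varepsilon_z\varepsilon_w)=\delta_{zw}$ for $z,w\in F$. The functions $\varepsilon\mapsto\varepsilon_z$ are orthonormal, so Bessel's inequality gives
$$
\sum_z\|f_z^F(R)h\|^2\le\mathbb E\|u_\varepsilon(R)h\|^2\le C^2\|h\|^2,
$$
and likewise for the adjoints.

As $F$ increases to $\Lambda$, the families $(f_z^F)_z$ have a cluster point $(f_z)_z$ in a product of weak-$*$ compact balls. The values at points of $\Lambda$ pass to the limit. So do the inequalities, because the calculus of $R$ is weak-$*$ continuous and the Hilbert space norm is weakly lower semicontinuous. ∎

*Proof of the Theorem.* Put $n=\kappa+1$. For $z\in\Lambda$, let $V_z$ be the ideal $\mathfrak v_\kappa(\{z\})$. The hypothesis says that $\bigcap_{z\in\Lambda}V_z\subset J$. Therefore, for $f\in\mathcal M$,
$$
f(z)=0\ \Longrightarrow\ f^n\in V_z,\qquad\qquad f|_\Lambda=0\ \Longrightarrow\ f^n\in J. \tag{2}
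$$

**Step 1: the summands.** For $z\in\Lambda$, define
$$
H_z=\{h\in H:\ f(T)h=0\text{ for all }f\in V_z\}.
$$
This closed subspace is invariant under every $f(T)$. Hence $T^{(z)}=T|_{H_z}$ is an AC commuting row contraction, with $f(T^{(z)})=f(T)|_{H_z}$. The tuple $N^{(z)}=T^{(z)}-zI$ is nilpotent, because $(x-z)^\alpha\in V_z$ when $|\alpha|=n$. This gives assertion 1.

By (2), $f_z^n\in V_w$ for all $w\in\Lambda\setminus\{z\}$. Consequently $f_z^nV_z\subset J$. These two facts give
$$
f_z(T)^nH_w=\{0\}\quad(w\ne z),\qquad\qquad f_z(T)^nH\subset H_z. \tag{3}
$$

**Step 2: the similarity.** Let $K=\bigoplus_{z\in\Lambda}H_z$ be the external Hilbert direct sum. Define $X:H\to K$ and $Y:K\to H$ by
$$
Xh=\big(f_z(T)^nh\big)_{z\in\Lambda},\qquad\qquad Y(h_z)_{z\in\Lambda}=\sum_{z\in\Lambda}f_z(T)h_z .
$$
By (3) and (1), $X$ maps into $K$ and $\|X\|\le C^n$. The operator $Y$ is the restriction to $K$ of the adjoint of $h\mapsto(f_z(T)^*h)_z$, so $\|Y\|\le C$ by (1). Clearly $XT_j=\big(\bigoplus_zT_j^{(z)}\big)X$ for every $j$.

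Apply (1) with $R=M_x$. By Cauchy–Schwarz, for $u,v\in H^2_d$,
$$
\sum_z|\langle f_z^{n+1}u,v\rangle|\le C^{n-1}\sum_z\|M_{f_z}u\|\,\|M_{f_z}^*v\|\le C^{n+1}\|u\|\,\|v\|.
$$
Thus the partial sums of
$$
g=\sum_{z\in\Lambda}f_z^{n+1}
$$
are bounded and converge in the weak operator topology, hence weak-$*$. So $g\in\mathcal M$, and $g=1$ on $\Lambda$. Absolute continuity of $T$ and the first part of (3) give, respectively,
$$
YX=g(T),\qquad\qquad XY=\bigoplus_{z\in\Lambda}f_z^{n+1}(T^{(z)}).
$$
By (2), $(1-g)^n\in J$ and $(1-f_z^{n+1})^n\in V_z$. Hence
$$
(I-YX)^n=0,\qquad\qquad (I-XY)^n=0 .
$$
Both $YX$ and $XY$ are therefore invertible, and so $X$ is invertible. Thus $T$ is similar to $\bigoplus_{z\in\Lambda}T^{(z)}$.

**Step 3: the annihilators.** We claim that, for $z\in\Lambda$ and $f\in\mathcal M$,
$$
f(T^{(z)})=0\iff\text{the germ of $f$ at $z$ lies in }J_z. \tag{4}
$$
If $f(T^{(z)})=0$, then $ff_z^n\in J$ by the second part of (3). The germ of $f_z$ at $z$ is invertible, so the germ of $f$ lies in $J_z$.

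Conversely, suppose that $f=\sum_{k=1}^m a_kb_k$ near $z$, where $b_k\in J$ and $a_k$ is holomorphic near $z$. Let $q_k$ be the Taylor polynomial of $a_k$ at $z$ of order $\kappa$. Then $f-\sum_k q_kb_k\in V_z$, so $f\in J+V_z$. Both $J$ and $V_z$ annihilate $T^{(z)}$, which proves (4).

By (4), the polynomials in $\operatorname{Ann}(T^{(z)})$ are exactly those in $\mathfrak p(J,z)$. To see that they are dense, let $f\in\operatorname{Ann}(T^{(z)})$ and take a net of polynomials $p_i\to f$ weak-$*$. Let $r_i$ be the Taylor polynomial of $f-p_i$ at $z$ of order $\kappa$. Its coefficients tend to $0$, so $p_i+r_i\to f$ weak-$*$. Moreover,
$$
p_i+r_i\in f+V_z\subset\operatorname{Ann}(T^{(z)}).
$$
Since $\operatorname{Ann}(T^{(z)})$ is weak-$*$ closed, it equals the weak-$*$ closure of $\mathfrak p(J,z)$. This gives assertion 2.

**Step 4: the index set.** Let $w\in Z(J)$. Since $(1-g)^n\in J$, we have $g(w)=1$, so $f_z(w)\neq0$ for some $z\in\Lambda$. For each $j$, the multiplier $f_z^n(x_j-z_j)^n$ lies in $f_z^nV_z\subset J$, so it vanishes at $w$. Hence $w=z$, and $Z(J)\subset\Lambda$.

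Finally, take $f=1$ in (4). For $z\in\Lambda$, this shows that $H_z=\{0\}$ if and only if $1\in J_z$, that is, if and only if some member of $J$ is nonzero at $z$. The nonzero summands in Step 2 are therefore exactly those indexed by $Z(J)$. This gives assertion 3 and completes the proof. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. An explicit bound

**Proposition.** *The similarity $X$ satisfies*
$$
\|X\|\,\|X^{-1}\|\le\binom{2\kappa+2}{\kappa}\,C^{\kappa+2}(1+C)^{\kappa}.
$$

*Proof.* The operator $Q_z=I-f_z(T^{(z)})$ satisfies $\|Q_z\|\le1+C$, and $Q_z^n=0$ by (2). The $z$-th block of $(XY)^{-1}$ is therefore
$$
(I-Q_z)^{-(n+1)}=\sum_{k=0}^{n-1}\binom{n+k}{k}Q_z^k,
$$
which has norm at most $\binom{2n}{n-1}(1+C)^{n-1}$. Now use $X^{-1}=Y(XY)^{-1}$, together with $\|Y\|\le C$ and $\|X\|\le C^n$. ∎

The bound depends only on $C$ and $\kappa$. For $\kappa=0$ it equals $C^2$.

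### 4.2. Algebraic generation

Gleason, Richter and Sundberg [GRS, Corollary 4.2] proved that for $f\in\mathcal M$ and $z\in\mathbb B_d$ there are $g_j\in\mathcal M$ with $f=f(z)+\sum_j(x_j-z_j)g_j$. Iterating gives
$$
f=p+\sum_{|\alpha|=n}(x-z)^\alpha g_\alpha,
$$
with $p$ a polynomial and $g_\alpha\in\mathcal M$. For $z\in\Lambda$, each $(x-z)^\alpha$ in this sum annihilates $T^{(z)}$. If $f$ annihilates $T^{(z)}$, then so does $p$. By (4), all these polynomials then lie in $\mathfrak p(J,z)$. Hence $\mathfrak p(J,z)$ generates $\operatorname{Ann}(T^{(z)})$ even without taking a closure.

### 4.3. Other algebras

The proof uses only the three listed facts about $\mathcal M$. The row inequality serves only to make the calculus contractive, and it is inherited by the summands.

The same proof therefore decomposes any contractive, unital, weak-$*$ continuous Hilbert space representation of any multiplier algebra with those three properties. In the Lemma, $R$ is replaced by an arbitrary such representation. The description of the annihilators and the bound in Section 4.1 are unchanged. Examples include $H^\infty$ of the ball or the polydisc, and the multiplier algebra of the Dirichlet space.
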